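\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ph}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\allowdisplaybreaks[2]
\title{Conformally flat almost cosymplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Olszak proved that a conformally flat almost cosymplectic manifold of dimension at least five is flat and cosymplectic if its canonical foliation has K\"ahler leaves. It has remained open whether the assumption on the leaves is needed. We remove it in every dimension at least seven, by a local argument. As a consequence, conformally flat almost Kenmotsu manifolds of these dimensions are hyperbolic. In dimension five, we show that the scalar curvature is concave along the Reeb flow. This removes the assumption for compact manifolds, for complete manifolds of finite volume or with scalar curvature bounded below, and for metrics of constant scalar curvature. The purely local problem in dimension five is not settled here.
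\end{abstract}
\maketitle

\section{Introduction}

Almost cosymplectic manifolds, also called almost co-K\"ahler manifolds, are the odd-dimensional counterparts of almost K\"ahler manifolds. As in even dimensions, a basic problem is to decide which curvature conditions force the structure to be integrable (see the survey \cite{CDY}).

Let $(M^{2n+1},\ph,\xi,\eta,g)$ be an almost contact metric manifold. Thus
\[
 \ph^2=-\mathrm{Id}+\eta\otimes\xi,\qquad \eta(\xi)=1,\qquad
 g(\ph X,\ph Y)=g(X,Y)-\eta(X)\eta(Y).
\]
Put $\Phi(X,Y)=g(\ph X,Y)$. Following Goldberg--Yano \cite{GY}, the manifold is \emph{almost cosymplectic} if
\[
 d\eta=0,\qquad d\Phi=0.
\]
It is \emph{cosymplectic} if $\ph$ is parallel for the Levi-Civita connection. The kernel of $\eta$ defines a foliation with almost K\"ahler leaves, and $\xi$ is called the Reeb field. A flat cosymplectic manifold is locally isomorphic to $\mathbb C^n\times\mathbb R$ with its standard structure.

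The case of constant sectional curvature is well understood. An almost K\"ahler manifold of constant curvature and dimension at least four is flat and K\"ahler, by work of Olszak \cite{O78}, Blair \cite{Blair}, Oguro \cite{Oguro} and Armstrong \cite{Armstrong}. An almost cosymplectic manifold of constant curvature is flat and cosymplectic, by Goldberg--Yano \cite{GY} and Olszak \cite{O81,O87}. Conformal flatness is a much weaker condition. Catalano--Defever--Deszcz--Hotlo\'s--Olszak \cite{CDDHO} constructed conformally flat almost K\"ahler metrics which are not K\"ahler in every even dimension at least four. Dacko--Olszak \cite{DO} constructed conformally flat almost cosymplectic three-manifolds which are not cosymplectic.

For conformally flat almost cosymplectic manifolds of dimension at least five, Olszak \cite{O81} showed that the scalar curvature is nonpositive. He also proved the following result.

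\begin{proposition}[Olszak \cite{O87}]\label{prop:Olszak}
Let $M^{2n+1}$, $n\ge2$, be a conformally flat almost cosymplectic manifold whose leaves are K\"ahler. Then $M$ is flat and cosymplectic.
\end{proposition}

To our knowledge, the general case has been open since that work.

\begin{question}\label{q:main}
Is every conformally flat almost cosymplectic manifold of dimension at least five flat and cosymplectic?
\end{question}

Our first main result answers this question in all dimensions except five. It assumes neither compactness nor completeness.

\begin{theorem}\label{thm:local}
Let $M^{2n+1}$ be a conformally flat almost cosymplectic manifold with $n\ge3$. Then $M$ is flat and cosymplectic.
\end{theorem}

The intrinsic torsion of the structure has two parts, the Nijenhuis tensor $N$ of the leaves and their second fundamental form $h$. We express the curvature through the Schouten tensor $A$ and consider the mixed component $v=A(\xi,\cdot)$ on the leaves. Where $v$ vanishes identically, a Bochner formula in one well-chosen direction gives $N=h=0$. Where $v\ne0$, the algebraic curvature identities force $N=w\wedge h$ for a $(1,0)$-form $w$. The differential identities then determine the derivatives of $w$ and $h$ along the Reeb flow. They imply both that the function $\zeta=\bar h(w,w)$ is purely imaginary and that $\xi\zeta$ is real and negative, which is impossible. The use of the algebraic identity for $N\bar N$ to restrict the torsion goes back to Olszak \cite{O78}, and that identity is a version of Gray's identity for almost K\"ahler manifolds \cite{Gray}.

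Our second main result also covers dimension five.

\begin{theorem}\label{thm:five}
Let $M^{2n+1}$ be a conformally flat almost cosymplectic manifold with $n\ge2$ and scalar curvature $s$. Then $\xi(\xi s)\le0$, and equality holds identically only if $M$ is flat and cosymplectic. In particular, $M$ is flat and cosymplectic if any of the following holds:
\begin{enumerate}
 \item $s$ is constant along the Reeb flow;
 \item $\xi$ is complete and $s$ is bounded below;
 \item $\xi$ is complete and $M$ has finite volume.
\end{enumerate}
\end{theorem}

The Reeb field of a complete metric is complete, since it has unit length. Thus Question~\ref{q:main} has a positive answer for compact manifolds in every dimension at least five. We have not been able to exclude five-dimensional examples which satisfy none of the three conditions in Theorem~\ref{thm:five}.

An almost contact metric manifold is \emph{almost Kenmotsu} if $d\eta=0$ and $d\Phi=2\eta\wedge\Phi$. Such manifolds were studied under the assumption of constant curvature by Dileo--Pastore \cite{DP}, and under the assumptions of conformal flatness and K\"ahler leaves by Wang \cite{Wang}. Theorem~\ref{thm:local} removes the assumption on the leaves in this setting as well.

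\begin{corollary}\label{cor:Kenmotsu}
Let $M^{2n+1}$ be a conformally flat almost Kenmotsu manifold with $n\ge3$. Then $M$ is locally isomorphic to $\mathbb R\times\mathbb C^n$ with $\eta=dt$, the standard complex structure on the leaves, and $g=dt^2+e^{2t}g_{\mathbb C^n}$. In particular, $g$ has constant curvature $-1$.
\end{corollary}

Section~\ref{sec:prelim} derives the curvature identities. Section~\ref{sec:vzero} treats the case $v=0$, which is used for both theorems. Theorem~\ref{thm:local} and Corollary~\ref{cor:Kenmotsu} are proved in Section~\ref{sec:local}, and Theorem~\ref{thm:five} in Section~\ref{sec:Reeb}. The proofs do not use the results quoted above.

\section{Preliminaries}\label{sec:prelim}

\subsection{The adapted connection}
Let $M^{2n+1}$ be a smooth almost cosymplectic manifold with $n\ge2$. All tensors are extended complex linearly. Write
\[
 TM\otimes\mathbb C=V\oplus\bar V\oplus\mathbb C\xi,
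\]
where $V$ is the $\ii$-eigenbundle of $\ph$. We use local unitary frames $e_1,\ldots,e_n$ of $V$, so that $g(e_p,\bar e_q)=\delta_{pq}$ and $g(e_p,e_q)=0$. Indices run from $1$ to $n$. Repeated indices are summed, except in computations with a diagonalized $h$, where sums are written out.

Let $D$ be the Levi-Civita connection, and let $\nabla$ be the connection obtained by projecting $D$ onto the three summands. Then $\nabla$ preserves $g$, $\ph$ and $\xi$, and $S=D-\nabla$ is a one-form with values in skew-symmetric endomorphisms. Put
\[
 N_{pjk}=g(D_{e_p}e_j,e_k),\qquad h_{pj}=g(D_{e_p}\xi,e_j).
\]
We write $S_p$ and $S_{\bar p}$ for $S_{e_p}$ and $S_{\bar e_p}$. The following facts are standard \cite{GY,O81}. We include a proof to fix the signs.

\begin{lemma}\label{lem:S}
We have $S_\xi=0$ and
\begin{equation}\label{eq:S}
 S_pe_j=N_{pjk}\bar e_k-h_{pj}\xi,\qquad S_p\bar e_j=0,\qquad S_p\xi=h_{pj}\bar e_j .
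\end{equation}
Moreover,
\begin{equation}\label{eq:sym}
 h_{pj}=h_{jp},\qquad N_{pjk}=-N_{pkj},\qquad N_{pjk}+N_{jkp}+N_{kpj}=0.
\end{equation}
\end{lemma}
\begin{proof}
Since $d\eta=0$, the tensor $g(D_X\xi,Y)$ is symmetric. As $\xi$ has unit length, it follows that $D_\xi\xi=0$. If $Y$ and $Z$ are eigenvectors of $\ph$ with eigenvalues $\lambda_Y$ and $\lambda_Z$, then
\[
 (D_X\Phi)(Y,Z)=(\lambda_Y+\lambda_Z)\,g(S_XY,Z).
\]
Evaluate $d\Phi=0$ on $(\bar e_p,e_j,e_k)$, $(\xi,e_j,e_k)$ and $(\xi,e_j,\bar e_k)$. We obtain, respectively,
\[
 g(S_{\bar p}e_j,e_k)=0,\qquad g(S_\xi e_j,e_k)=0,\qquad g(D_{e_j}\xi,\bar e_k)=0.
\]
These equations and their conjugates give $S_\xi=0$ and \eqref{eq:S}. Evaluation on $(e_p,e_j,e_k)$ gives the cyclic identity in \eqref{eq:sym}.
\end{proof}

In particular, $M$ is cosymplectic if and only if $N=h=0$. The torsion $T(X,Y)=S_YX-S_XY$ of $\nabla$ is given by
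\begin{equation}\label{eq:T}
 T(e_p,\bar e_q)=0,\qquad T(e_p,e_q)=N_{rpq}\bar e_r,\qquad T(\xi,e_p)=h_{pr}\bar e_r .
\end{equation}
An index after a comma denotes a $\nabla$-derivative, and a dot denotes $\nabla_\xi$. Tensor norms are sums over all indices, for example $|h|^2=\sum_{p,j}|h_{pj}|^2$.

\subsection{Conformal flatness}
Our convention is $R_{XY}=[D_X,D_Y]-D_{[X,Y]}$, and similarly for the curvature $R^\nabla$ of $\nabla$. From now on, $g$ is assumed to be (locally) conformally flat. Its Schouten tensor $A$ then satisfies
\begin{equation}\label{eq:CF}
\begin{aligned}
 g(R_{XY}Z,W)={}&A(Y,Z)g(X,W)+A(X,W)g(Y,Z)\\
 &-A(X,Z)g(Y,W)-A(Y,W)g(X,Z).
\end{aligned}
\end{equation}
By the second Bianchi identity, $(D_XA)(Y,Z)$ is totally symmetric. We denote the components of $A$ by
\[
 m_{p\bar q}=-A(e_p,\bar e_q),\qquad E_{pq}=A(e_p,e_q),\qquad
 v_p=A(\xi,e_p),\qquad a=A(\xi,\xi).
\]
We also put $\mu_{p\bar q}=h_{pr}\bar h_{rq}$ and $R^\nabla_{p\bar qj\bar l}=g(R^\nabla_{e_p\bar e_q}e_j,\bar e_l)$.

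\begin{lemma}\label{lem:curv}
The following algebraic identities hold:
\begin{align}
 m_{p\bar q}&=\mu_{p\bar q}+a\delta_{pq},\label{eq:m}\\
 N_{rpq}\bar N_{rjk}&=m_{p\bar j}\delta_{qk}+m_{q\bar k}\delta_{pj}
   -m_{q\bar j}\delta_{pk}-m_{p\bar k}\delta_{qj},\label{eq:NN}\\
 N_{rpq}\bar h_{rj}&=v_q\delta_{pj}-v_p\delta_{qj},\label{eq:Nh}\\
 -R^\nabla_{p\bar qj\bar l}&=m_{j\bar q}\delta_{pl}+m_{p\bar l}\delta_{jq}
   +N_{pjr}\bar N_{qlr}+h_{pj}\bar h_{ql}.\label{eq:Rn}
\end{align}
The derivatives of $N$ and $h$ satisfy
\begin{align}
 N_{pjk,\bar q}&=E_{pj}\delta_{kq}-E_{pk}\delta_{jq},\label{eq:Nbar}\\
 h_{pj,\bar q}&=v_p\delta_{jq}-N_{pjr}\bar h_{rq},\label{eq:hbar}\\
 N_{qjk,p}-N_{pjk,q}&=h_{qj}h_{pk}-h_{pj}h_{qk},\label{eq:dN}\\
 h_{qj,p}&=h_{pj,q},\label{eq:dh}\\
 \dot N=0,\qquad \dot h&=-E.\label{eq:dot}
\end{align}
\end{lemma}
\begin{proof}
The two curvatures are related by
\[
 R_{XY}=R^\nabla_{XY}+(\nabla_XS)_Y-(\nabla_YS)_X+S_{T(X,Y)}+[S_X,S_Y].
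\]
Substitute \eqref{eq:S}, its conjugate, and \eqref{eq:T}. Since $R^\nabla$ preserves the three summands, we find
\begin{align*}
 R_{e_p\bar e_q}e_j&=\bigl(R^\nabla_{p\bar qj\bar l}+N_{pjr}\bar N_{qlr}+h_{pj}\bar h_{ql}\bigr)e_l
   -N_{pjk,\bar q}\,\bar e_k+\bigl(h_{pj,\bar q}+N_{pjr}\bar h_{rq}\bigr)\xi,\\
 R_{e_pe_q}\bar e_j&\equiv N_{rpq}\bar N_{rjk}\,e_k-N_{rpq}\bar h_{rj}\,\xi \pmod{\bar V},\\
 R_{e_pe_q}e_j&\equiv\bigl(N_{qjk,p}-N_{pjk,q}-h_{qj}h_{pk}+h_{pj}h_{qk}\bigr)\bar e_k
   -\bigl(h_{qj,p}-h_{pj,q}\bigr)\xi \pmod V,\\
 R_{\xi e_p}e_j&\equiv\dot N_{pjk}\,\bar e_k-\dot h_{pj}\,\xi \pmod V,
\end{align*}
and $g(R_{\xi e_p}\bar e_j,\xi)=-\mu_{p\bar j}$. Now compare with \eqref{eq:CF}. The first line gives \eqref{eq:Rn}, \eqref{eq:Nbar} and \eqref{eq:hbar}. The second gives \eqref{eq:NN} and \eqref{eq:Nh}. The third gives \eqref{eq:dN} and \eqref{eq:dh}, and the fourth gives \eqref{eq:dot}. The remaining component gives \eqref{eq:m}.
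\end{proof}

We need two components of the symmetry of $DA$.

\begin{lemma}\label{lem:Codazzi}
We have
\begin{align}
 \dot E_{pj}&=v_{j,p}+h_{pr}m_{j\bar r}+ah_{pj}-N_{pjk}\bar v_k,\label{eq:Edot}\\
 \dot v_p&=a_{,p}-2h_{pr}\bar v_r.\label{eq:vdot}
\end{align}
\end{lemma}
\begin{proof}
Use \eqref{eq:S} and $S_\xi=0$ to expand the identities
\[
 (D_\xi A)(e_p,e_j)=(D_{e_p}A)(\xi,e_j),\qquad
 (D_\xi A)(e_p,\xi)=(D_{e_p}A)(\xi,\xi).\qedhere
\]
\end{proof}

\subsection{Traces and diagonal frames}
Contracting \eqref{eq:NN} and \eqref{eq:Nh} gives
\begin{gather}
 N_{rpq}\bar N_{rjq}=(n-2)m_{p\bar j}+(\tr m)\delta_{pj},\qquad
 |N|^2=2(n-1)\tr m,\label{eq:trNN}\\
 N_{rpq}\bar h_{rq}=-(n-1)v_p.\label{eq:trNh}
\end{gather}
By \eqref{eq:CF}, the scalar curvature is $s=4n(a-2\tr m)$. Since $\tr m=|h|^2+na$, this becomes
\begin{equation}\label{eq:scal}
 s=-4|h|^2-\frac{2(2n-1)}{n-1}|N|^2,
\end{equation}
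which recovers the inequality $s\le0$ of \cite{O81}.

By Takagi's factorization, at any given point there is a unitary frame in which
\[
 h_{pq}=h_p\delta_{pq},\qquad h_p\ge0.
\]
We call it a \emph{diagonal frame}. In such a frame $m$ is diagonal, with entries $m_p=h_p^2+a$. For distinct indices $p,p',q$, equation \eqref{eq:NN} reads
\begin{equation}\label{eq:diagNN}
 \sum_r|N_{rpq}|^2=m_p+m_q,\qquad \sum_rN_{rpq}\bar N_{rp'q}=0.
\end{equation}
Equation \eqref{eq:Nh} reads
\begin{equation}\label{eq:diagNh}
 h_jN_{jpq}=v_q\delta_{pj}-v_p\delta_{qj}\qquad\text{(no summation).}
\end{equation}

\section{Vanishing of the mixed Schouten component}\label{sec:vzero}

\subsection{A Bochner inequality}
\begin{lemma}\label{lem:Bochner}
Let $P$ be a section of $(V^*)^{\otimes k}$, $k\ge1$, on an open set. Suppose that $\nabla_{\bar e_q}P=0$ and $e_q(|P|^2)=0$ there for all $q$. If, at some point, $e_1$ is a unit eigenvector of $m$ with eigenvalue $m_1\ge0$, then at that point
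\[
 |\nabla_{e_1}P|^2\ge2m_1\,|P(e_1,\cdot,\ldots,\cdot)|^2 .
\]
\end{lemma}
\begin{proof}
The connection preserves $V$ and $\bar V$. Hence $\nabla^2_{\bar e_1,e_1}|P|^2=0$ and $\nabla^2_{e_1,\bar e_1}P=0$. Since $T(e_1,\bar e_1)=0$, the Ricci identity gives
\[
 0=|\nabla_{e_1}P|^2+\langle\nabla^2_{\bar e_1,e_1}P,P\rangle
 =|\nabla_{e_1}P|^2+\sum_{\text{slots}}R^\nabla_{1\bar1j\bar l}\,P_{\cdots l\cdots}\bar P_{\cdots j\cdots}.
\]
By \eqref{eq:Rn}, for every $x\in\mathbb C^n$,
\[
 -R^\nabla_{1\bar1j\bar l}\,x_l\bar x_j
 =2m_1|x_1|^2+\sum_r|N_{1jr}\bar x_j|^2+|h_{1j}\bar x_j|^2\ge2m_1|x_1|^2.
\]
Apply this in each slot and keep the contribution of the first.
\end{proof}

\subsection{Rigidity when \texorpdfstring{$v=0$}{v=0}}
\begin{proposition}\label{prop:vzero}
Let $n\ge2$. If $v\equiv0$, then $M$ is flat and cosymplectic.
\end{proposition}
\begin{proof}
By \eqref{eq:vdot}, $a_{,p}=0$. We first show that $h=0$. Otherwise there is a nonempty open set $U$ on which $h$ has constant rank $k\ge1$. At a point of $U$, choose a diagonal frame with $h_1\ge h_2\ge\cdots\ge h_n$. By \eqref{eq:diagNh},
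\begin{equation}\label{eq:Nfirst}
 N_{jpq}=0\qquad\text{for } j\le k.
\end{equation}
We claim that $N_{r12}=0$ for all $r$. If $k\ge2$, this follows from \eqref{eq:Nfirst} and the cyclic identity in \eqref{eq:sym}. If $k=1$, then locally $h=\theta\otimes\theta$ for a section $\theta$ of $V^*$. At the chosen point we therefore have
\begin{equation}\label{eq:rankone}
 (\nabla_Xh)_{pj}=0\qquad\text{for } p,j\ge2\text{ and all }X.
\end{equation}
Equation \eqref{eq:hbar} with $q=1$ then gives $N_{pj1}=0$ for $p,j\ge2$. Together with \eqref{eq:Nfirst}, this proves the claim.

By \eqref{eq:diagNN}, $m_1+m_2=0$. This is the largest of the numbers $m_p+m_q=\sum_r|N_{rpq}|^2$ with $p\ne q$. Hence $N=0$ at the chosen point, and so on all of $U$. Equation \eqref{eq:dN} now gives $h_1h_2=0$, so $k=1$.

On $U$ we have $h_{pj,\bar q}=0$ by \eqref{eq:hbar}, and $|h|^2=-na$ by \eqref{eq:trNN}. Thus
\[
 0=e_j(|h|^2)=h_1\,h_{11,j}\qquad\text{for all } j.
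\]
By \eqref{eq:dh}, $h_{1j,1}=h_{11,j}=0$. With \eqref{eq:rankone}, this gives $\nabla_{e_1}h=0$ at the chosen point. On the other hand, $m_1=(1-\frac1n)h_1^2>0$. This contradicts Lemma~\ref{lem:Bochner} for $P=h$. Hence $h=0$ on $M$.

It follows from \eqref{eq:dot} and \eqref{eq:m} that $E=0$ and $m_{p\bar q}=a\delta_{pq}$. By \eqref{eq:Nbar} and \eqref{eq:trNN},
\[
 N_{pjk,\bar q}=0,\qquad |N|^2=2n(n-1)a.
\]
Differentiating \eqref{eq:NN} in the direction $e_i$, and using \eqref{eq:dN}, we obtain
\begin{equation}\label{eq:kill}
 N_{rpq,i}\bar N_{rjk}=0,\qquad N_{rpq,i}=N_{ipq,r}.
\end{equation}
Suppose that $N\ne0$ at some point. Then $a>0$ there, and we can choose $j,k$ so that $x=\bar N_{rjk}e_r$ is nonzero. By \eqref{eq:kill}, $\nabla_xN=0$, whereas
\[
 N(x,e_j,e_k)=\sum_r|N_{rjk}|^2>0.
\]
This contradicts Lemma~\ref{lem:Bochner} for $P=N$ and the unit vector $x/|x|$. Therefore $N=0$ and $a=0$. All components of $S$ and of $A$ vanish, so $M$ is cosymplectic and flat.
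\end{proof}

\section{Dimension at least seven}\label{sec:local}

In this section $n\ge3$. We shall prove that the open set $\Omega=\{v\ne0\}$ is empty.

\subsection{The algebraic form of the torsion}
\begin{lemma}\label{lem:normal}
On $\Omega$ we have $a<0$. Put $b=\sqrt{-a}$ and $w=v/a$. Then
\begin{equation}\label{eq:normal}
 N_{rpq}=w_ph_{rq}-w_qh_{rp},\qquad
 \mu_{p\bar q}=b^2(\delta_{pq}+w_p\bar w_q).
\end{equation}
At each point of $\Omega$ there is a diagonal frame in which
\begin{equation}\label{eq:frame}
 h=\operatorname{diag}(c,b,\ldots,b),\qquad w=(w_1,0,\ldots,0),\qquad c^2=b^2(1+|w|^2).
\end{equation}
In particular, $h$ is nondegenerate on $\Omega$.
\end{lemma}
\begin{proof}
Choose a diagonal frame at a point of $\Omega$. If $v_p\ne0$, then \eqref{eq:diagNh} with $j=q\ne p$ shows that $h_q>0$ for every $q\ne p$.

Suppose that $v_p$ and $v_{p'}$ are both nonzero, with $p\ne p'$. Then all $h_j$ are positive, and \eqref{eq:diagNh} determines $N$. For a third index $q$, it gives
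\[
 \sum_rN_{rpq}\bar N_{rp'q}=\frac{v_p\bar v_{p'}}{h_q^2}\ne0,
\]
contrary to \eqref{eq:diagNN}. After reordering the frame, we may thus assume that $v=(v_1,0,\ldots,0)$. Then $h_q>0$ for $q\ge2$.

For $j,q,q'\ge2$, equation \eqref{eq:diagNh} gives
\[
 N_{jqq'}=0,\qquad N_{j1q}=-\frac{v_1}{h_q}\delta_{jq}.
\]
The cyclic identity then yields $N_{1qq'}=0$. By \eqref{eq:diagNN},
\begin{equation}\label{eq:mqq}
 m_q+m_{q'}=0\qquad\text{for distinct } q,q'\ge2.
\end{equation}
Choose $q\ge2$ with $m_q\le0$. Since $m_1+m_q\ge|N_{q1q}|^2>0$, we have $m_1>m_q$ and hence $h_1>0$. Equation \eqref{eq:diagNh} with $j=1$ now gives $N_{11q}=0$ for all $q$. Consequently, for every $q\ge2$,
\[
 \frac{|v|^2}{h_q^2}=m_1+m_q=m_1+a+h_q^2.
\]
The function $x\mapsto|v|^2/x-x$ is strictly decreasing for $x>0$. Hence $h_2=\cdots=h_n$, and \eqref{eq:mqq} gives $m_q=0$ for $q\ge2$. Thus $a=-h_2^2<0$, $h_2=b$, and
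\[
 h_1^2=m_1-a=\frac{|v|^2}{b^2}+b^2=b^2(1+|w|^2).
\]
This proves \eqref{eq:frame}. Up to skew-symmetry, the only nonzero components of $N$ are $N_{q1q}=-v_1/b=w_1b$ for $q\ge2$. This proves \eqref{eq:normal}.
\end{proof}

The tensor $w$ and the positive functions $b$ and $c=b(1+|w|^2)^{1/2}$ are smooth on $\Omega$. We also use the smooth complex function
\[
 \zeta=\bar h_{pq}w_pw_q.
\]
In the frame \eqref{eq:frame}, $\zeta=cw_1^2$. Hence $|\zeta|=c|w|^2>0$.

\subsection{The derivatives of \texorpdfstring{$w$}{w} and \texorpdfstring{$h$}{h}}
\begin{lemma}\label{lem:deriv}
On $\Omega$,
\begin{equation}\label{eq:flow}
 \dot h_{pq}=uh_{pq}+b^2w_pw_q,\qquad \dot w=-uw,
\end{equation}
where
\begin{equation}\label{eq:u}
 u=-\Bigl(1-\frac{b^2}{2c^2}\Bigr)\frac{\zeta}{|w|^2}.
\end{equation}
\end{lemma}
\begin{proof}
We first compute $w_{j,p}$. Substitute \eqref{eq:normal} into \eqref{eq:dN}. The derivatives of $h$ cancel by \eqref{eq:dh}. With $G_{jp}=w_{j,p}+\frac12h_{jp}$, what remains is
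\[
 G_{jp}h_{qk}-G_{kp}h_{qj}-G_{jq}h_{pk}+G_{kq}h_{pj}=0.
\]
Contracting with the inverse matrix $h^{qk}$ gives $(n-2)G+(h^{qk}G_{kq})h=0$. A second contraction gives $h^{qk}G_{kq}=0$. Since $n\ge3$, we obtain $G=0$, that is,
\begin{equation}\label{eq:dw}
 w_{j,p}=-\tfrac12h_{jp}.
\end{equation}

Next we compute $w_{j,\bar q}$. Put $y_q=w_r\bar h_{rq}$. By \eqref{eq:hbar}, \eqref{eq:normal} and $v=-b^2w$,
\begin{equation}\label{eq:hbar2}
 h_{pj,\bar q}=-b^2\bigl(w_p\delta_{jq}+w_j\delta_{pq}+w_pw_j\bar w_q\bigr)+y_qh_{pj}.
\end{equation}
Substitute \eqref{eq:normal} and \eqref{eq:hbar2} into \eqref{eq:Nbar}. With
\[
 U_{jq}=w_{j,\bar q}+w_jy_q,\qquad F_{pj}=E_{pj}+b^2w_pw_j,
\]
the result is
\[
 U_{jq}h_{pk}-U_{kq}h_{pj}=F_{pj}\delta_{kq}-F_{pk}\delta_{jq}.
\]
Take $j,k,q$ distinct. The columns of $h$ are linearly independent, so $U_{jq}=0$. Thus $U$ is diagonal. Taking $q=k\ne j$ gives $F_{pj}=-U_{kk}h_{pj}$, with no summation. Since $n\ge3$, the diagonal entries of $U$ are all equal to one function $u$. Therefore
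\begin{equation}\label{eq:wbar}
 w_{j,\bar q}=u\delta_{jq}-w_jy_q,\qquad E_{pj}=-uh_{pj}-b^2w_pw_j.
\end{equation}
The first equation in \eqref{eq:flow} follows from $\dot h=-E$. Substituting it into $\dot N=0$ gives
\[
 (\dot w_p+uw_p)h_{rq}-(\dot w_q+uw_q)h_{rp}=0.
\]
As $h$ is nondegenerate, $\dot w=-uw$.

It remains to find $u$. Differentiate the tensor identity
\[
 h_{pr}\bar h_{rl}=b^2(\delta_{pl}+w_p\bar w_l)
\]
in the direction $e_2$, and evaluate at a point in the frame \eqref{eq:frame}. By \eqref{eq:dw}, \eqref{eq:hbar2} and \eqref{eq:wbar}, at this point
\[
 w_{2,2}=-\tfrac12b,\qquad h_{12,\bar2}=-b^2w_1,\qquad w_{2,\bar2}=u.
\]
The components $(p,l)=(2,1)$ and $(p,l)=(1,2)$ are, respectively,
\[
 c\,h_{12,2}-b^3\bar w_1=-\tfrac12b^3\bar w_1,\qquad
 b\,h_{12,2}-cb^2\bar w_1=b^2w_1\bar u.
\]
Eliminating $h_{12,2}$ gives
\[
 w_1\bar u=-\Bigl(c-\frac{b^2}{2c}\Bigr)\bar w_1.
\]
Since $\zeta=cw_1^2$, this is equivalent to \eqref{eq:u}.
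\end{proof}

\subsection{The contradiction along the Reeb flow}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $\Omega$ is nonempty. Since $\dot N=0$ and $n\ge3$, the two identities in \eqref{eq:trNN} give $\dot m=0$. By \eqref{eq:m}, $\dot\mu_{p\bar q}=-\dot a\,\delta_{pq}$. In the frame \eqref{eq:frame}, equation \eqref{eq:flow} gives
\[
 \dot\mu_{1\bar1}=2c^2\Rea u+2b^2\Rea\zeta,\qquad
 \dot\mu_{2\bar2}=2b^2\Rea u.
\]
These two numbers are equal, and $c^2-b^2=b^2|w|^2$. By \eqref{eq:u},
\[
 0=|w|^2\Rea u+\Rea\zeta=\frac{b^2}{2c^2}\Rea\zeta.
\]
Thus $\zeta$ and $u$ are purely imaginary throughout $\Omega$. In particular, $\bar u=-u$ and $\zeta^2=-c^2|w|^4$.

Now differentiate the definition of $\zeta$ along $\xi$. By \eqref{eq:flow} and \eqref{eq:u},
\begin{align*}
 \dot\zeta&=(\bar u-2u)\zeta+b^2|w|^4\\
 &=3\Bigl(1-\frac{b^2}{2c^2}\Bigr)\frac{\zeta^2}{|w|^2}+b^2|w|^4\\
 &=|w|^2\Bigl(-3c^2+\frac32b^2+b^2|w|^2\Bigr)
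 =-|w|^2\Bigl(2c^2-\frac12b^2\Bigr).
\end{align*}
The last expression is real and negative, because $c>b$ and $w\ne0$. This is impossible, since $\Rea\zeta\equiv0$ on the open set $\Omega$. Hence $v\equiv0$, and the theorem follows from Proposition~\ref{prop:vzero}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kenmotsu}]
Locally write $\eta=dt$, and put
\[
 \tilde\xi=e^t\xi,\qquad \tilde\eta=e^{-t}\eta,\qquad \tilde g=e^{-2t}g.
\]
The almost contact metric structure $(\ph,\tilde\xi,\tilde\eta,\tilde g)$ has fundamental form $e^{-2t}\Phi$. This form and $\tilde\eta$ are closed, and $\tilde g$ is conformally flat. By Theorem~\ref{thm:local}, the new structure is locally the standard one on $\mathbb R\times\mathbb C^n$. Thus $\tilde g=\tilde\eta^2+g_{\mathbb C^n}$, and $g=dt^2+e^{2t}g_{\mathbb C^n}$.
\end{proof}

\section{The scalar curvature along the Reeb flow}\label{sec:Reeb}

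\subsection{A pointwise identity}
We return to the case $n\ge2$. Put
\[
 \sigma=(\tr\mu)^2-\tr(\mu^2)=2\sum_{p<q}h_p^2h_q^2\ge0.
\]

\begin{proposition}\label{prop:concave}
On a conformally flat almost cosymplectic manifold with $n\ge2$,
\begin{equation}\label{eq:concave}
 \xi(\xi s)=-8\Bigl(|E|^2+(n-1)|v|^2+\frac{\sigma}{2(n-1)}\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:scal} and \eqref{eq:dot},
\begin{equation}\label{eq:sdd}
 \xi(\xi s)=-8\bigl(|E|^2-\Rea(\dot E_{pj}\bar h_{pj})\bigr).
\end{equation}
Put $\kappa=\tr(\mu^2)+2a\tr\mu$. By \eqref{eq:trNh}, $N_{pjk}\bar h_{pj}=(n-1)v_k$. Hence \eqref{eq:Edot} and \eqref{eq:m} give
\begin{equation}\label{eq:Eh}
 \dot E_{pj}\bar h_{pj}=v_{p,i}\bar h_{ip}+\kappa-(n-1)|v|^2.
\end{equation}
The first term on the right is in fact algebraic. Differentiating \eqref{eq:trNh}, we obtain
\begin{equation}\label{eq:dv}
 (n-1)v_{p,i}\bar h_{ip}
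 =-N_{rpq,i}\bar h_{rq}\bar h_{ip}-N_{rpq}\overline{h_{rq,\bar\imath}}\;\bar h_{ip}.
\end{equation}
In the first sum, interchange $r$ with $i$ and $p$ with $q$, and use the skew-symmetry of $N$. By \eqref{eq:dN},
\begin{align*}
 2N_{rpq,i}\bar h_{rq}\bar h_{ip}
 &=(N_{rpq,i}-N_{ipq,r})\bar h_{rq}\bar h_{ip}\\
 &=(h_{rp}h_{iq}-h_{ip}h_{rq})\bar h_{rq}\bar h_{ip}=-\sigma.
\end{align*}
In the second sum, \eqref{eq:hbar} gives $\overline{h_{rq,\bar\imath}}=\bar v_r\delta_{qi}-\bar N_{rqk}h_{ki}$. The term containing $\bar v$ drops out because $N_{rpq}\bar h_{qp}=0$. By \eqref{eq:trNN} and \eqref{eq:m},
\begin{align*}
 N_{rpq}\overline{h_{rq,\bar\imath}}\;\bar h_{ip}
 &=N_{rpq}\bar N_{rkq}\,\mu_{k\bar p}\\
 &=(n-2)\bigl(\tr(\mu^2)+a\tr\mu\bigr)+(\tr\mu+na)\tr\mu
 =(n-1)\kappa+\sigma.
\end{align*}
Thus \eqref{eq:dv} becomes $(n-1)v_{p,i}\bar h_{ip}=-(n-1)\kappa-\frac12\sigma$. In \eqref{eq:Eh} the terms $\kappa$ cancel, and
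\[
 \dot E_{pj}\bar h_{pj}=-(n-1)|v|^2-\frac{\sigma}{2(n-1)}.
\]
Together with \eqref{eq:sdd}, this proves \eqref{eq:concave}.
\end{proof}

\subsection{Global rigidity}
\begin{proof}[Proof of Theorem~\ref{thm:five}]
Proposition~\ref{prop:concave} gives $\xi(\xi s)\le0$. If equality holds identically, then $v\equiv0$, and Proposition~\ref{prop:vzero} shows that $M$ is flat and cosymplectic. This covers case (1).

Suppose that $\xi$ is complete. Along each orbit, $s$ is a concave function on $\mathbb R$. If it is bounded below, it is constant. This proves case (2).

In case (3), the flow of $\xi$ preserves the Riemannian volume, because $\operatorname{div}\xi=0$ by \eqref{eq:S}. By the Poincar\'e recurrence theorem, almost every point is recurrent in both time directions. A concave function on $\mathbb R$ which is not constant tends to $-\infty$ in at least one direction. Hence $s$ is constant along almost every orbit. By continuity $\xi s\equiv0$, and we are in case (1).
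\end{proof}

\begin{remark}
Proposition~\ref{prop:vzero} holds for $n=2$, but the proofs of Lemmas~\ref{lem:normal} and \ref{lem:deriv} use three distinct indices. For $n=2$, equations \eqref{eq:NN} and \eqref{eq:Nh} only determine $\tr m$ and $v$ in terms of $N$ and $h$, and impose no algebraic relation between these two tensors. By our results, any counterexample to Question~\ref{q:main} is five-dimensional and noncompact, and its scalar curvature is strictly concave along the Reeb flow on some open set.
\end{remark}

\end{document}
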